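\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Mk}{\mathbb M_k(\mathbb C)}
\newcommand{\uX}{\underline X}
\newcommand{\uA}{\underline A}
\newcommand{\uB}{\underline B}
\newcommand{\uC}{\underline C}
\newcommand{\ua}{\underline a_\tau}
\newcommand{\CX}{\mathbb C\langle\underline X\rangle}
\newcommand{\f}{\mathbf f}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\mathrm{tr}_k}

\title[Siciak Functions of Free Products]
{A Short Proof of the Free Product Estimates for Noncommutative Siciak Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

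\begin{abstract}
We give a short proof of the theorem of Belinschi, Magron and Vinnikov which
bounds the noncommutative Siciak functions of a free product by those of its
factors. We treat evaluation at a tuple of matrices as an operator between
Hilbert spaces and evaluate a polynomial one free factor at a time, so that no
orthonormal polynomials are needed. For factors in $n$ and $m$ variables, the
constant $(m+n)^2$ of the original theorem is replaced by $3$ in one estimate
and by $2$ in the other. We conclude by recovering the extremal properties of
the Christoffel-Darboux kernel from the same operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the behavior of {\em Siciak extremal functions}
under free products. In the commutative setting, the Siciak function of a
compact set measures how fast polynomials bounded by one on that set can grow,
at a given point, with their degree \cite{Siciak}. When a measure on the set
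has the Bernstein-Markov property, the same function governs the growth of its
Christoffel-Darboux kernel; we refer to \cite{BLPW} for a survey of this
property. By a theorem of Siciak, the extremal function of a Cartesian product
is the maximum of those of the factors \cite[Theorem 5.1.8]{Klimek}.

In the free setting, Belinschi, Magron and Vinnikov \cite{BMV} attached to a
tracial distribution $\tau$ Siciak functions $\Sigma^\infty_\tau$ and
$\Phi^\infty_\tau$, defined on tuples of matrices. Their analogue of Siciak's
theorem \cite[Theorem 3.13]{BMV} compares these functions for a free product
with the maximum of those of the factors, up to Bernstein-Markov constants and
a factor $(m+n)^2$, where $n$ and $m$ are the numbers of variables. Their
proof, the only one we know of, expands a polynomial in the orthonormal
polynomials of the free product \cite[Section 3]{Ans}, majorizes the cross
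terms in pairs, bounds each orthonormal polynomial separately, and counts pairs
of words. This count produces the factor $(m+n)^2$.

We replace these steps with one observation. Evaluation at a tuple of matrices
is an operator from a Hilbert space of polynomials with matrix coefficients to
the Hilbert space of matrices. Since its value is again a coefficient, it can
be iterated, as in Horner's rule. On an alternating product, each iteration is
the evaluation operator of one factor tensored with an identity, and so the
norms simply multiply. Apart from the construction of the free product, the
proof uses only the Cauchy-Schwarz inequality and the maximum principle. It
gives constants that do not depend on $m$ and $n$.

Several ingredients come from earlier work. The orthogonal decomposition of a
free product is Voiculescu's \cite{Voi,VDN}. Matrix point evaluations are a
standard tool in noncommutative reproducing kernel Hilbert spaces
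\cite{BaMaVi,AAJS}. Lemma \ref{lem:compare} below is a variant of
\cite[Proposition 3.10]{BMV}, and both the proof of the lower bounds and the
use of powers of $p^\star p$ at selfadjoint points are taken from \cite{BMV}.
We assume no result of that paper, whose statements we number as in its arXiv
version.

\section{Preliminaries}

\subsection{Polynomials and distributions}
Fix $k\ge1$ throughout. We write $\tr$ for the normalized trace on $\Mk$,
$\|c\|=\|c\|_\infty$ for the operator norm, and $\|c\|_2=\tr(c^\star c)^{1/2}$.
For a tuple $\uA\in\Mk^n$ we set $\|\uA\|=\max_i\|A_i\|$.

Let $\CX$ be the $\star$-algebra of polynomials in noncommuting selfadjoint
indeterminates $\uX=(X_1,\dots,X_n)$, and $\CX_d$ the subspace of polynomials
of degree at most $d$. A {\em distribution} is a faithful tracial state $\tau$
on $\CX$ which is bounded, in the sense that its values on words grow at most
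exponentially with their length. It makes $\CX$ an inner product space, and it
makes $\Mk\otimes\CX$ the tensor product of two inner product spaces, with norm
$\|\f\|_2=(\tr\otimes\tau)(\f^\star\f)^{1/2}$. The GNS construction realizes
$\tau$ as the law of a selfadjoint tuple $\ua$ in a von Neumann algebra with a
faithful trace. Hence, for $\f=\sum_wc_w\otimes\uX^w$ and
$\f(\ua)=\sum_wc_w\otimes\ua^w$,
\begin{equation}\label{eq:norm}
\|\f(\ua)\|=\lim_{l\to\infty}(\tr\otimes\tau)\big((\f^\star\f)^l\big)^{1/2l}
\ge\|\f\|_2 .
\end{equation}

Let $\tau_1,\tau_2$ be distributions in disjoint tuples $\uX_1,\uX_2$. Their
{\em free product} $\tau_1*\tau_2$ is the distribution in $(\uX_1,\uX_2)$ which
extends both and vanishes on every alternating product $x_1\cdots x_r$,
$r\ge1$, of centered elements: $x_s\in\C\langle\uX_{i_s}\rangle$,
$\tau_{i_s}(x_s)=0$, and $i_s\ne i_{s+1}$ (see \cite{Voi,VDN}).

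\subsection{Siciak functions and the Bernstein-Markov property}
For $\uA\in\Mk^n$, define the {\em evaluation operator}
\[
E_{\uA}\colon\Mk\otimes\CX\to\Mk,\qquad E_{\uA}(c\otimes p)=c\,p(\uA).
\]
The matrix $E_{\uA}\f$ is denoted by $\f(\uA)(I_k)$ in \cite{BMV}. Following
that paper, for $d\ge1$ and $\bullet\in\{2,\infty\}$ we put
\begin{gather*}
\Phi^\bullet_{\tau,d}(\uA)=\sup\big\{\|E_{\uA}\f\|_\bullet^2\colon
\f\in\Mk\otimes\CX_d,\ \|\f(\ua)\|\le1\big\},\\
\Phi^\bullet_\tau=\Big[\limsup_{d\to\infty}(\Phi^\bullet_{\tau,d})^{1/d}\Big]^*,
\qquad
\Sigma^\bullet_\tau=\Big[\sup_{d\ge1}(\Phi^\bullet_{\tau,d})^{1/d}\Big]^*.
\end{gather*}
Here $u^*$ is the least upper semicontinuous majorant of $u$ on $\Mk^n$, and
the value $+\infty$ is allowed. Of these four functions, $\Phi^2_\tau$ is the
smallest and $\Sigma^\infty_\tau$ is the largest. We also use the version with
scalar coefficients:
\[
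\psi_{\tau,d}(\uA)=\sup\big\{\|p(\uA)\|^2\colon p\in\CX_d,\ \|p(\ua)\|\le1\big\},
\qquad\Psi_\tau=\sup_{d\ge1}\psi_{\tau,d}^{1/d}\ge1.
\]

Let $M_d=M(\tau)_d\ge1$ be constants, which may depend on $k$, such that
\begin{equation}\label{eq:BM}
\|\f(\ua)\|\le M_d\|\f\|_2,\qquad\f\in\Mk\otimes\CX_d.
\end{equation}
(By continuity, it is equivalent to require this in degree exactly $d$.) The
{\em $\mathfrak C$-Bernstein-Markov property} asks for such constants with
$\limsup_dM_d^{1/d}=\mathfrak C<\infty$. It implies that
\[
\mu(\tau):=\sup_{d\ge1}M(\tau)_d^{2/d}<\infty.
\]

\subsection{Bernstein's inequality}
A matrix-valued polynomial $g$ of degree at most $d$ in one complex variable
satisfies
\begin{equation}\label{eq:Bernstein}
\|g(z)\|\le(1+2|z|)^d\max_{-1\le x\le1}\|g(x)\|,\qquad z\in\C.
\end{equation}
This is classical. Write $z=(\zeta+\zeta^{-1})/2$ with $0<|\zeta|\le1$, apply
the maximum principle on the unit disk to the polynomial
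$\zeta^dg((\zeta+\zeta^{-1})/2)$, and note that
$|\zeta|^{-1}=|2z-\zeta|\le1+2|z|$.

\section{Siciak Functions of Free Products}

Since $(m+n)^2\ge4$, the following statement contains
\cite[Theorem 3.13]{BMV}. The form of its last assertion is explained in Remark
\ref{rem:finite}.

\begin{theorem}\label{thm:main}
Let $\tau_1,\tau_2$ be distributions in $n$ and $m$ variables, with the
$\mathfrak C_1$- and $\mathfrak C_2$-Bernstein-Markov properties, respectively,
and let $\tau=\tau_1*\tau_2$. For every
$\uA=(\uA_1,\uA_2)\in\Mk^n\times\Mk^m$,
\begin{equation}\label{eq:Sigma}
\max_{j=1,2}\Sigma^\infty_{\tau_j}(\uA_j)\le\Sigma^\infty_\tau(\uA)
\le3\max_{j=1,2}\mu(\tau_j)\Sigma^\infty_{\tau_j}(\uA_j).
\end{equation}
If $\uA$ is selfadjoint, then also
\begin{equation}\label{eq:Phi}
\max_{j=1,2}\Phi^\infty_{\tau_j}(\uA_j)\le\Phi^\infty_\tau(\uA)
\le2\max_{j=1,2}\mu(\tau_j)\Phi^\infty_{\tau_j}(\uA_j).
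\end{equation}
If each $\Phi^\infty_{\tau_j}$ is finite at one selfadjoint tuple, then
$\Sigma^\infty_\tau,\Sigma^2_\tau,\Phi^\infty_\tau,\Phi^2_\tau$ are finite
everywhere and nonconstant.
\end{theorem}

\subsection{The norm of evaluation}
For any distribution $\tau$, let $N_{\tau,d}(\uA)$ be the squared norm of
$E_{\uA}$ as an operator from $(\Mk\otimes\CX_d,\|\cdot\|_2)$ to
$(\Mk,\|\cdot\|_2)$.

\begin{lemma}\label{lem:compare}
We have
$\psi_{\tau,d}\le\Phi^\infty_{\tau,d}\le N_{\tau,d}\le M_d^2\,\psi_{\tau,d}$.
\end{lemma}

\begin{proof}
For the first inequality, take $\f=I_k\otimes p$. For the second, let
$\|\f(\ua)\|\le1$. Then $\|(c\otimes1)\f\|_2\le\|c\|_2$ for all $c\in\Mk$, so
\[
\|c\,E_{\uA}\f\|_2^2=\|E_{\uA}((c\otimes1)\f)\|_2^2\le N_{\tau,d}(\uA)\|c\|_2^2,
\]
which means that $\|E_{\uA}\f\|^2\le N_{\tau,d}(\uA)$. For the third, use matrix
units to write $\f$ as an orthogonal sum $\sum_{i,j}e_{ij}\otimes f_{ij}$. The
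$i$th row of $E_{\uA}\f$ has Euclidean length at most $\sum_j\|f_{ij}(\uA)\|$.
By Cauchy-Schwarz, and by \eqref{eq:BM} applied to each $e_{ij}\otimes f_{ij}$,
\begin{align*}
\|E_{\uA}\f\|_2^2\le\sum_{i,j}\|f_{ij}(\uA)\|^2
&\le\psi_{\tau,d}(\uA)\sum_{i,j}\|f_{ij}(\ua)\|^2\\
&\le\psi_{\tau,d}(\uA)M_d^2\sum_{i,j}\|e_{ij}\otimes f_{ij}\|_2^2
=\psi_{\tau,d}(\uA)M_d^2\|\f\|_2^2.\qedhere
\end{align*}
\end{proof}

The next lemma is the only place where freeness is used.

\begin{lemma}\label{lem:free}
Let $\tau=\tau_1*\tau_2$, and suppose that $N_{\tau_j,q}(\uA_j)\le b^q$ for
$j=1,2$ and all $q\ge1$. Then $N_{\tau,d}(\uA_1,\uA_2)\le\sum_{l=0}^d(2b)^l$.
\end{lemma}

\begin{proof}
We first recall the decomposition of a free product. For $q\ge1$, let
$\cH_{j,q}=\C\langle\uX_j\rangle_q\ominus\C\langle\uX_j\rangle_{q-1}$. These
spaces are mutually orthogonal and consist of centered elements. Cut a string
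$\alpha\in\{1,2\}^l$ into maximal constant runs, with values $i_1,\dots,i_r$
and lengths $q_1,\dots,q_r$, and put
\[
|\alpha|=l,\qquad
\cH_\alpha=\operatorname{span}(\cH_{i_1,q_1}\cdots\cH_{i_r,q_r}),\qquad
\cH_\varnothing=\C.
\]
For two alternating products of centered elements, centering $x_1^\star y_1$
gives
\[
\tau\big((x_1\cdots x_r)^\star y_1\cdots y_{r'}\big)
=\tau(x_1^\star y_1)\,\tau\big((x_2\cdots x_r)^\star y_2\cdots y_{r'}\big);
\]
if $x_1,y_1$ come from different factors, both sides vanish. By iteration, the
$\cH_\alpha$ are mutually orthogonal, and multiplication identifies
$\cH_{i_1,q_1}\otimes\cdots\otimes\cH_{i_r,q_r}$ isometrically with
$\cH_\alpha$. Moreover, a word of length $l$ lies in some $\cH_\alpha$,
$|\alpha|=l$, modulo terms of lower degree. Therefore
$\C\langle\uX_1,\uX_2\rangle_d=\bigoplus_{|\alpha|\le d}\cH_\alpha$.

On $\Mk\otimes\cH_\alpha$, the operator $E_{\uA}$ is the composition of the $r$
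maps
\[
c\otimes x_s\otimes x_{s+1}\otimes\cdots\otimes x_r\longmapsto
c\,x_s(\uA_{i_s})\otimes x_{s+1}\otimes\cdots\otimes x_r,\qquad s=1,\dots,r.
\]
The $s$th map is the restriction of $E_{\uA_{i_s}}$ to $\Mk\otimes\cH_{i_s,q_s}$,
tensored with the identity of a Hilbert space. Its squared norm is thus at most
$b^{q_s}$, and that of the composition is at most $b^{|\alpha|}$. If
$\f=\sum_{|\alpha|\le d}\f_\alpha$ with $\f_\alpha\in\Mk\otimes\cH_\alpha$, we
obtain
\[
\|E_{\uA}\f\|_2^2\le\Big(\sum_{|\alpha|\le d}b^{|\alpha|/2}\|\f_\alpha\|_2\Big)^2
\le\|\f\|_2^2\sum_{|\alpha|\le d}b^{|\alpha|}
=\|\f\|_2^2\sum_{l=0}^d(2b)^l.\qedhere
\]
\end{proof}

\subsection{Selfadjoint points}
The two lemmas above suffice for \eqref{eq:Sigma}. For \eqref{eq:Phi} we have
to compare $\Psi_\tau$ with $\Phi^\infty_\tau$. Because of the regularization,
this involves the nonselfadjoint tuples near a selfadjoint one as well.

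\begin{lemma}\label{lem:sa}
Let $\tau$ be any distribution, let $\uA$ be selfadjoint, and let
$\Phi^\infty_\tau(\uA)<t<\infty$. There is a $\delta>0$ such that
\[
\Psi_\tau(\uB)\le t\,\big(1+2\|\uB-\uA\|/\delta\big)^4,\qquad\uB\in\Mk^n.
\]
In particular, $\Psi_\tau^*(\uA)\le\Phi^\infty_\tau(\uA)$.
\end{lemma}

\begin{proof}
Let $p\in\CX_d$ with $\|p(\ua)\|\le1$. If $\uC$ is selfadjoint, testing with
$(p^\star p)^l$ gives $\|p(\uC)\|^{4l}\le\Phi^\infty_{\tau,2dl}(\uC)$. Taking
roots and letting $l\to\infty$, we get
$\|p(\uC)\|^{2/d}\le\Phi^\infty_\tau(\uC)$.

By upper semicontinuity, choose $\delta$ so that $\Phi^\infty_\tau<t$ on the
closed ball of radius $2\delta$ around $\uA$. With $s=\|\uB-\uA\|/\delta$,
write $\uB=\uA+s\underline H+is\underline L$, where $\underline H,\underline L$
are selfadjoint tuples of norm at most $\delta$. By the first paragraph, the
polynomial $g(x,y)=p(\uA+x\underline H+y\underline L)$ has norm at most
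$t^{d/2}$ on $[-1,1]^2$. Applying \eqref{eq:Bernstein} in each variable yields
$\|p(\uB)\|=\|g(s,is)\|\le(1+2s)^{2d}t^{d/2}$, as required.
\end{proof}

\subsection{The free product estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:norm}, a polynomial in $\uX_j$ alone has the same norm at
$\underline a_{\tau_j}$ as at $\ua$. Hence
$\Phi^\infty_{\tau_j,d}(\uB_j)\le\Phi^\infty_{\tau,d}(\uB)$ for all
$\uB=(\uB_1,\uB_2)$ and all $d$, and both lower bounds follow.

Set $b=b(\uB)=\max_j\mu(\tau_j)\Psi_{\tau_j}(\uB_j)\ge1$. Lemma
\ref{lem:compare} gives $N_{\tau_j,q}(\uB_j)\le b^q$. By Lemmas
\ref{lem:compare} and \ref{lem:free},
\[
\Phi^\infty_{\tau,d}(\uB)\le\sum_{l=0}^d(2b)^l\le\min\{(3b)^d,\ 2(2b)^d\}.
\]
Taking roots and regularizing, we find
\[
\Sigma^\infty_\tau\le3b^*,\qquad\Phi^\infty_\tau\le2b^*,\qquad
b^*(\uA)\le\max_j\mu(\tau_j)\Psi^*_{\tau_j}(\uA_j).
\]
Now $\Psi^*_{\tau_j}\le\Sigma^\infty_{\tau_j}$ everywhere by Lemma
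\ref{lem:compare}, and $\Psi^*_{\tau_j}\le\Phi^\infty_{\tau_j}$ at selfadjoint
tuples by Lemma \ref{lem:sa}. This proves \eqref{eq:Sigma} and \eqref{eq:Phi}.

Under the last hypothesis, Lemma \ref{lem:sa} shows that $b$ is locally
bounded, so the largest of the four functions is finite everywhere. The
smallest is unbounded: if $a_1$ is the first entry of $\ua$, the polynomials
$(X_1/\|a_1\|)^d$ give $\Phi^2_\tau(tI_k,0,\dots,0)\ge t^2/\|a_1\|^2$ for $t>0$.
\end{proof}

\begin{remark}\label{rem:finite}
In \cite[Theorem 3.13]{BMV} the four functions are asserted to be finite
quasi-everywhere, that is, outside a pluripolar set. The proof given there
assumes this of the $\Phi^\infty_{\tau_j}$, in keeping with the standing
assumption of local boundedness made in \cite[Remark 3.7]{BMV}. The selfadjoint
tuples form a copy of $\mathbb R^{nk^2}$ in $\C^{nk^2}$, which is not
pluripolar. Either assumption therefore implies ours. Some such assumption is
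needed, as the next example shows.
\end{remark}

\begin{example}
Every compact set $F\subset\C$ carries a probability measure such that
$\sup_F|p|\le C_d\|p\|_2$ whenever $\deg p\le d$, with $\limsup_dC_d^{1/d}=1$
\cite[Proposition 3.1]{BLPW}. Let $\tau_1$ be such a measure on
$F=\{0,1,\frac12,\frac13,\dots\}$. It is faithful, since $F$ is infinite, and
an entrywise estimate gives \eqref{eq:BM} with $M_d=\sqrt k\,C_d$. The
polynomial $p_d=d!\prod_{l=1}^d(X-1/l)$ is bounded by $1$ on $F$, while
$\|p_d(A)\|\ge d!\operatorname{dist}(z,F)^d$ for each eigenvalue $z$ of $A$.
Thus $\Phi^\infty_{\tau_1}=+\infty$ on a dense set, and hence everywhere. By the
first step of the proof above, $\Phi^\infty_{\tau_1*\tau_2}\equiv+\infty$ for
any $\tau_2$.
\end{example}

\section{Conclusion and Further Consequences}

\subsection{Several factors}
For a free product of $s\ge2$ distributions, the proof of Lemma \ref{lem:free}
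applies to strings in $\{1,\dots,s\}$ and gives the bound $\sum_{l\le d}(sb)^l$.
Theorem \ref{thm:main} thus holds for $s$ factors, with $s+1$ and $s$ in place
of $3$ and $2$.

\subsection{The Christoffel-Darboux kernel}
The kernel did not appear in our proof, but it is closely tied to $E_{\uA}$.
Let $\{P_w\}$ be an orthonormal basis of $\CX_d$ containing $1$. The kernel of
\cite{BMV} is
$\kappa_{\tau,d}(\uA,\uB)(C)=\sum_wP_w(\uA)CP_w^\star(\uB)$. We recover its
variational characterization \cite[Theorem 3.4]{BMV}, together with the
comparison in each degree on which \cite[Proposition 3.10]{BMV} rests.

\begin{proposition}\label{prop:kernel}
Let $\uA\in\Mk^n$ and $K=\kappa_{\tau,d}(\uA^\star,\uA)(I_k)$. Then
$K\succeq I_k$ and, in the order of positive matrices,
\[
K^{-1}=\min\big\{(\mathrm{Id}\otimes\tau)(\f\f^\star)\colon
\f\in\Mk\otimes\CX_d,\ E_{\uA}\f=I_k\big\}.
\]
Moreover, $\|K\|=N_{\tau,d}(\uA)$ and
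\[
\Phi^2_{\tau,d}(\uA)\le\tr(K)\le\|K\|,\qquad
\Phi^\infty_{\tau,d}(\uA)\le\|K\|\le M_d^2\,\Phi^2_{\tau,d}(\uA).
\]
\end{proposition}

\begin{proof}
As $\tau$ is tracial, $\{P_w^\star\}$ is also an orthonormal basis. Let $V$ be
the block column with entries $P_w^\star(\uA)$, so that
$K=V^\star V\succeq I_k$. Identify $\f=\sum_wc_w\otimes P_w^\star$ with the
block row $\mathfrak c=(c_w)$. Then $E_{\uA}\f=\mathfrak cV$ and
$(\mathrm{Id}\otimes\tau)(\f\f^\star)=\mathfrak c\mathfrak c^\star$. If
$\mathfrak cV=I_k$, then
\[
\mathfrak c\mathfrak c^\star-K^{-1}
=(\mathfrak c-K^{-1}V^\star)(\mathfrak c-K^{-1}V^\star)^\star\succeq0,
\]
with equality for the admissible choice $\mathfrak c=K^{-1}V^\star$.

Since $E_{\uA}$ is right multiplication by $V$, its squared norm is
$\|V\|^2=\|K\|$. If $\|\f(\ua)\|\le1$, then $\|\mathfrak c\|\le1$, so
$(E_{\uA}\f)^\star E_{\uA}\f\preceq K$. This gives the lower bounds for
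$\tr(K)$ and $\|K\|$. Finally, for every $\f$ we have
$\|E_{\uA}\f\|_2^2\le\Phi^2_{\tau,d}(\uA)\|\f(\ua)\|^2
\le\Phi^2_{\tau,d}(\uA)M_d^2\|\f\|_2^2$.
\end{proof}

\begin{remark}
Theorem 3.4 of \cite{BMV} is stated with $\kappa_{\tau,d}(\uA,\uA^\star)(I_k)$,
which equals $K$ when $\uA$ is selfadjoint. For general tuples the arguments
must be ordered as in Proposition \ref{prop:kernel}: if $n=d=1$, $\tau(X)=0$
and $\tau(X^2)=1$, the minimum is $(I_k+A^\star A)^{-1}$, and not
$(I_k+AA^\star)^{-1}$. Both orders give positive matrices of trace
$\sum_w\|P_w(\uA)\|_2^2$, a sum which does not depend on the orthonormal basis.
Their norms thus differ by a factor of at most $k$, and their growth rates in
$d$ agree.
\end{remark}

\begin{thebibliography}{BLPW15}

\bibitem[AAJS22]{AAJS}
P. Arora, M. Augat, M. Jury, and M. Sargent,
\emph{An optimal approximation problem for free polynomials}, arXiv:2209.10373.

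\bibitem[Ans08]{Ans}
M. Anshelevich,
\emph{Product-type non-commutative polynomial states}, arXiv:0811.0058.

\bibitem[BaMV16]{BaMaVi}
J. A. Ball, G. Marx, and V. Vinnikov,
\emph{Noncommutative reproducing kernel Hilbert spaces},
J. Funct. Anal. \textbf{271} (2016), 1844--1920.

\bibitem[BMV21]{BMV}
S. T. Belinschi, V. Magron, and V. Vinnikov,
\emph{Noncommutative Christoffel-Darboux kernels}, arXiv:2106.06212.

\bibitem[BLPW15]{BLPW}
T. Bloom, N. Levenberg, F. Piazzon, and F. Wielonsky,
\emph{Bernstein-Markov: a survey},
Dolomites Res. Notes Approx. \textbf{8} (2015), 75--91; arXiv:1512.00739.

\bibitem[Kli91]{Klimek}
M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\bibitem[Sic62]{Siciak}
J. Siciak,
\emph{On some extremal functions and their applications in the theory of
analytic functions of several complex variables},
Trans. Amer. Math. Soc. \textbf{105} (1962), 322--357.

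\bibitem[Voi85]{Voi}
D. Voiculescu,
\emph{Symmetries of some reduced free product $C^*$-algebras},
Lecture Notes in Math. 1132, Springer, 1985, 556--588.

\bibitem[VDN92]{VDN}
D. Voiculescu, K. Dykema, and A. Nica,
\emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
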